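\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathbb M}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\res}{res}

\title{Nested sets and dual tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
This note gives an elementary proof of the main theorem of De Concini and
Procesi \cite[Theorem 2.5]{DP}.

Let $\A_\Delta$ be the complement of the hyperplanes defined by an ordered
set $\Delta$ of linear forms on a complex space of dimension $r$. Each
proper maximal nested set determines an $r$-dimensional torus in
$\A_\Delta$. The theorem says that these tori form the basis of
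$H_r(\A_\Delta,\Z)$ dual to the logarithmic forms of the no broken circuit
bases.

The proof in \cite{DP} works in the charts of the wonderful model of
\cite{DPw}. It computes the periods of all logarithmic top forms in terms
of adapted bases, and finds by an induction which no broken circuit bases
are adapted. For the tori attached to complete flags, the analogous
theorem had been deduced by Szenes \cite[Proposition 3.6 and Corollary
3.7]{Sz} from a pairing formula of Schechtman and Varchenko \cite{SV}. To
see that the tori generate, both proofs quote the theorem of Brieskorn and
Orlik--Solomon \cite{Br,OS}, together with the broken circuit basis of the
Orlik--Solomon algebra \cite{OT}.

None of these tools is used here. Two observations take their place. First,
the flags of two distinct no broken circuit bases separate at some step,
and this step alone shows that the form of one basis is exact on the torus
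of the other. Second, once the period matrix is known to be the identity,
it suffices to bound the \emph{number of generators} of $H_r$. The bound
comes from three terms of the exact sequence of a pair. There is no need
to identify the maps in this sequence, to split it, or to know any
relation among logarithmic forms. The broken circuit basis of
$H^r(\A_\Delta,\Z)$ is obtained as part of the conclusion. From topology we
use only the sequence of a pair, excision, and the formulas of K\"unneth
and Stokes.

The rest of Section 1 contains the definitions and the combinatorics.
Section 2 proves the theorem, and Section 3 recovers its application to
Jeffrey--Kirwan residues. Lemma \ref{dec}, Proposition \ref{bij} and the
expansion in Lemma \ref{lead} are due to De Concini and Procesi; they are
proved again, along similar lines, so that nothing has to be quoted.
Induction by deletion and restriction is classical, both for broken
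circuits and for cohomology \cite[Chapters 3 and 5]{OT}. For configuration
spaces, an upper bound is combined with a pairing against tori in Sinha's
exposition \cite{Si}.

\subsection{Notations}
Let $U$ be a complex vector space of dimension $r$, spanned by a totally
ordered finite set $\Delta$ of nonzero, pairwise non-proportional vectors.
Put
$$\A_\Delta=\{x\in U^*\mid \alpha(x)\ne0\text{ for all }\alpha\in\Delta\}.$$
We write $\langle S\rangle$ for the span of $S$, and $\subset$ allows
equality. Homology and cohomology have integer coefficients unless others
are shown.

An ordered basis $\sigma=(\gamma_1,\dots,\gamma_r)$ taken from $\Delta$ has
the flag $V_k(\sigma)=\langle\gamma_k,\dots,\gamma_r\rangle$, ending with
$V_{r+1}(\sigma)=0$. It is a \emph{no broken circuit basis} if
$$\gamma_k=\min(\Delta\cap V_k(\sigma))\qquad(1\le k\le r).$$
Such a basis is increasing and is determined by its flag. Let $\mathcal C$
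be the set of these bases.

Put $\omega_\sigma=d\log\gamma_1\wedge\dots\wedge d\log\gamma_r$. Pulling
back the standard generator of $H^r((\C^*)^r)$ by the map
$(\gamma_1,\dots,\gamma_r):\A_\Delta\to(\C^*)^r$ gives an integral class
$e_\sigma\in H^r(\A_\Delta)$, with
$$e_\sigma(c)=\frac1{(2\pi i)^r}\int_c\omega_\sigma
\qquad\text{for }c\in H_r(\A_\Delta).$$

\subsection{Irreducibles}
A set $A\subset\Delta$ is \emph{complete} if $A=\Delta\cap\langle
A\rangle$. A \emph{decomposition} of a complete set $A$ is a partition into
nonempty parts $B_1,\dots,B_s$ with $\langle A\rangle=\bigoplus_j\langle
B_j\rangle$. A nonempty complete set is \emph{irreducible} if it has no
decomposition with $s>1$.

\begin{lemma}\label{dec}
Let $B_1,\dots,B_s$ decompose the complete set $A$.

1) The $B_j$ are complete. If $C_j\subset B_j$ are complete, so is
$\bigcup_jC_j$.

2) Every irreducible $S\subset A$ lies in one of the $B_j$.
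\end{lemma}

\begin{proof}
1) A vector $\alpha\in\Delta\cap\langle A\rangle$ belongs to some $B_j$.
The sum being direct, $\alpha$ lies in no other $\langle B_l\rangle$, and
it lies in $\bigoplus_l\langle C_l\rangle$ only if it lies in $\langle
C_j\rangle$.

2) The nonempty sets among the $S\cap B_j$ decompose $S$.
\end{proof}

A decomposition with the largest number of parts consists of irreducibles.
By 2), the parts of any decomposition into irreducibles are exactly the
maximal irreducible subsets of $A$. They are called the \emph{components}
of $A$.

\subsection{Nested sets}
For an irreducible $S$, put $\phi(S)=\min S$.

\begin{definition}
A family $\M$ of irreducibles is \emph{nested} if any pairwise incomparable
members of $\M$ have a complete union and are its components. A maximal
nested set $\M$ is \emph{proper} if $\phi(\M)$ is a basis of $U$.
\end{definition}

Let $\mathcal M$ be the set of proper maximal nested sets. We always list
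$\phi(\M)$ in increasing order.

\begin{proposition}\label{bij}
The map $\phi$ is a bijection from $\mathcal M$ to $\mathcal C$. If
$\phi(\M)=\sigma=(\gamma_1,\dots,\gamma_r)$ and $A_k=\Delta\cap
V_k(\sigma)$, then $\M=\{S_1,\dots,S_r\}$, where
\begin{equation}\label{comp}
S_k\text{ is the component of }A_k\text{ containing }\gamma_k.
\end{equation}
Moreover $A_k=S_k\cup\dots\cup S_r$.
\end{proposition}

\begin{proof}
List the members $S_1,\dots,S_n$ of any nested set by increasing value of
$\phi$, breaking ties by decreasing size. No member is then contained in a
later one. The set $B_k=S_k\cup\dots\cup S_n$ is complete, and its
components are the maximal sets among $S_k,\dots,S_n$. So $S_k$ is a
component of $B_k$ but not of $B_{k+1}$. Hence
$$\dim\langle B_1\rangle>\dots>\dim\langle B_n\rangle>0,$$
and in particular $n\le r$.

If the nested set is proper, then $n=r$, the $\gamma_k=\phi(S_k)$ form a
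basis $\sigma$, and $\dim\langle B_k\rangle=r-k+1$. As $B_k$ contains
$\gamma_k,\dots,\gamma_r$, it equals $A_k$. Its minimum is $\gamma_k$. Thus
$\sigma\in\mathcal C$ and \eqref{comp} holds, so $\sigma$ determines the
nested set.

Conversely, given $\sigma\in\mathcal C$, define $S_k$ by \eqref{comp}. Then
$\phi(S_k)=\gamma_k$. Take two or more pairwise incomparable sets among
these, and let $S_k$ be the one of least index. The others lie in $A_k$ and
are not contained in $S_k$, so they lie in $A_k\setminus S_k$. By induction
on their number, their union $B$ is complete and they decompose it. Apply
Lemma \ref{dec} to the decomposition $S_k$, $A_k\setminus S_k$ of $A_k$: the
set $S_k\cup B$ is complete, and it is decomposed by $S_k$ and $B$. So
$\{S_1,\dots,S_r\}$ is nested. Having $r$ members it is maximal, and it is
proper.
\end{proof}

\section{A basis for homology}
Fix $\M\in\mathcal M$ and keep the notation of Proposition \ref{bij}. As in
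\cite{DP}, define $f:(\C^*)^r\to U^*$ by
$$\gamma_k(f(z))=\prod_{j:\,S_j\supset S_k}z_j\qquad(1\le k\le r).$$
Let $T$ be the torus $|z_1|=\dots=|z_r|=\varepsilon$, with the product
orientation. Through $f$ we view the elements of $U$ as functions on $T$.

\begin{lemma}\label{lead}
Let $\varepsilon$ be small. If $\alpha\in A_k\setminus A_{k+1}$, the values
of $\alpha/\gamma_k$ on $T$ lie in a disc that does not contain $0$.
\end{lemma}

\begin{proof}
Write $\alpha=\sum_{l\ge k}a_l\gamma_l$, where $a_k\neq0$. Since
$A_k=S_k\cup A_{k+1}$, we have $\alpha\in S_k$. Each $S_l$ with $l\ge k$
lies in a component of $A_k$, and the spans of the components form a direct
sum. So $a_l=0$ unless $S_l\subset S_k$. When $S_l\subsetneq S_k$, the
quotient $\gamma_l/\gamma_k$ is a nonempty product of variables $z_j$.
Hence, for small $\varepsilon$,
\[
|\alpha/\gamma_k-a_k|\le\varepsilon\sum_{l>k}|a_l|<|a_k|.\qedhere
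\]
\end{proof}

Every $\alpha\in\Delta$ lies in some $A_k\setminus A_{k+1}$, so
$f(T)\subset\A_\Delta$. By homotopy, the class $c_\M=f_*[T]\in
H_r(\A_\Delta)$ does not depend on the small number $\varepsilon$.

\begin{definition}
The \emph{residue} at $\M$ of a closed $r$-form $\psi$ on $\A_\Delta$ is
$$\res_\M(\psi)=\frac1{(2\pi i)^r}\int_{c_\M}\psi.$$
\end{definition}

\begin{proposition}\label{dual}
For $\tau\in\mathcal C$, the residue $\res_\M(\omega_\tau)=e_\tau(c_\M)$ is
$1$ if $\tau=\phi(\M)$ and $0$ otherwise.
\end{proposition}

\begin{proof}
Let $\sigma=\phi(\M)$. The inclusion $S_j\supset S_k$ forces $j\le k$, so
$\gamma_k$ is $z_k$ times a monomial in earlier variables. Thus
$f^*\omega_\sigma=d\log z_1\wedge\dots\wedge d\log z_r$, and
$\res_\M(\omega_\sigma)=1$.

Now let $\tau=(\beta_1,\dots,\beta_r)\neq\sigma$. The two flags start at
$U$ and are different, so for some $k$
$$V_k(\tau)=V_k(\sigma),\qquad V_{k+1}(\tau)\neq V_{k+1}(\sigma).$$
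The equality gives $\beta_k=\gamma_k$, both being the minimum of $A_k$. The
inequality gives an $l>k$ with $\beta_l\in A_k\setminus A_{k+1}$. By Lemma
\ref{lead}, $\beta_l/\beta_k$ has a smooth logarithm $g$ on $T$. Therefore
$$d\log\beta_k\wedge d\log\beta_l=d\log\beta_k\wedge dg$$
on $T$. So $\omega_\tau$ is exact on $T$, and its integral is $0$.
\end{proof}

It remains to show that the homology has no room for anything else. For the
induction we allow $\Delta$ to be any finite list of nonzero vectors of $U$,
ordered by position. Entries may be proportional or equal, and they need not
span. The definitions of $\A_\Delta$ and of no broken circuit bases are
unchanged. Let $N(\Delta)$ be the number of these bases.

\begin{lemma}\label{count}
Each of the groups $H_r(\A_\Delta)$ and $H^r(\A_\Delta)$, where $r=\dim U$,
can be generated by $N(\Delta)$ elements.
\end{lemma}

\begin{proof}
We use induction on the length of the list, for all $U$ at once. For the
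empty list $\A_\Delta=U^*$. Both groups are then $0$ if $r>0$; if $r=0$ they
are $\Z$, and the empty basis gives $N(\Delta)=1$.

Otherwise let $\alpha$ be the last entry and $\Delta'$ the list of the
others. A no broken circuit basis of $\Delta'$ is also one of $\Delta$. If
$\alpha$ is proportional to an earlier entry, then
$\A_\Delta=\A_{\Delta'}$ and we are done. If not, the image of $\Delta'$ in
$U/\langle\alpha\rangle$ is a list $\Delta''$ of nonzero vectors. Take a no
broken circuit basis of $\Delta''$, lift it to the corresponding entries of
$\Delta'$, and append $\alpha$. The result is a no broken circuit basis of
$\Delta$: its flag is the inverse image of the old flag, and $\alpha$ is the
only entry on its line. Hence
$$N(\Delta')+N(\Delta'')\le N(\Delta).$$

Let $L\subset U^*$ be the hyperplane $\alpha=0$, and write $U^*=L\times\C$.
Put $Z=\A_{\Delta'}\cap L$. Then $Z=\A_{\Delta''}$ and
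$\A_\Delta=\A_{\Delta'}\setminus Z$. The open sets $\A_{\Delta'}$ and
$Z\times\C$ both meet $L$ in $Z$. Excising each of them to their
intersection, and then using the K\"unneth formula, we get
$$H_{r+1}(\A_{\Delta'},\A_\Delta)\cong H_{r+1}(Z\times\C,Z\times\C^*)
\cong H_{r-1}(Z),$$
and likewise in cohomology. So the pair $(\A_{\Delta'},\A_\Delta)$ gives
exact sequences
\begin{gather*}
H_{r-1}(\A_{\Delta''})\longrightarrow H_r(\A_\Delta)\longrightarrow
H_r(\A_{\Delta'}),\\
H^r(\A_{\Delta'})\longrightarrow H^r(\A_\Delta)\longrightarrow
H^{r-1}(\A_{\Delta''}).
\end{gather*}
If an abelian group can be generated by $n$ elements, so can its subgroups
and quotients. By induction, the two middle groups can therefore be
generated by $N(\Delta')+N(\Delta'')$ elements.
\end{proof}

We return to the assumptions of Section 1 and prove the main theorem.

\begin{theorem}\label{main}
The classes $c_\M$, $\M\in\mathcal M$, form a basis of
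$H_r(\A_\Delta,\Z)$. Under the residue pairing this basis is dual to the
forms $\omega_{\phi(\M)}$, which are exactly the forms of the no broken
circuit bases. The classes $e_{\phi(\M)}$ form a basis of
$H^r(\A_\Delta,\Z)$.
\end{theorem}

\begin{proof}
Let $N=|\mathcal C|$. By Propositions \ref{bij} and \ref{dual}, the map
$$P:H_r(\A_\Delta)\longrightarrow\Z^N,\qquad
c\longmapsto(e_\tau(c))_{\tau\in\mathcal C},$$
sends the $c_\M$, $\M\in\mathcal M$, bijectively to the standard basis
vectors. By Lemma \ref{count} there is a surjection $Q:\Z^N\to
H_r(\A_\Delta)$. Then $PQ$ is a surjective endomorphism of $\Z^N$, hence
injective. So $P$ is an isomorphism, and the $c_\M$ are a basis. The same
argument applies to the map $H^r(\A_\Delta)\to\Z^N$,
$e\mapsto(e(c_\M))_{\M\in\mathcal M}$. The duality is Proposition
\ref{dual}.
\end{proof}

\noindent{\bf Remarks.}
1) Since $H^r(\A_\Delta,\C)=\operatorname{Hom}(H_r(\A_\Delta),\C)$, every
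closed $r$-form $\psi$ has the class
\begin{equation}\label{exp}
[\psi]=\sum_{\M\in\mathcal M}\res_\M(\psi)\,[\omega_{\phi(\M)}].
\end{equation}

2) Lemma \ref{lead} and Proposition \ref{dual} also hold, the first
trivially, for the substitution $\gamma_k=z_1\cdots z_k$. This substitution
gives the torus of the flag of $\phi(\M)$, as in \cite{Sz}. By Theorem
\ref{main}, that torus is homologous to $c_\M$.

\section{The Jeffrey--Kirwan residue}
Suppose that $\Delta$ lies in an open half space of an oriented real form
$V$ of $U$. For an ordered basis $\sigma$ taken from $\Delta$, let
$C(\sigma)$ be the open cone it generates and $\nu_\sigma=\pm1$ its
orientation. Fix a chamber $C$, that is, a connected component of the
complement in $V$ of the hyperplanes spanned by elements of $\Delta$.

The Jeffrey--Kirwan residue (see \cite{BV} and \cite[Section 3]{DP}) is the
linear function $J_C$ on $H^r(\A_\Delta,\C)$ whose value on
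$[\omega_\sigma]$ is $\nu_\sigma$ if $C\subset C(\sigma)$ and $0$ otherwise.
Applying $J_C$ to \eqref{exp} gives \cite[Theorem 3.1]{DP}:

\begin{corollary}
For every closed $r$-form $\psi$ on $\A_\Delta$,
$$J_C[\psi]=\frac1{(2\pi i)^r}\int_{\delta(C)}\psi,\qquad\text{where}\quad
\delta(C)=\sum_{\substack{\M\in\mathcal M\\ C\subset C(\phi(\M))}}
\nu_{\phi(\M)}\,c_\M.$$
\end{corollary}

\end{document}
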